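\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Step}{Step}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title[Stability of critical systems]
{Stability of critical elliptic systems\\ on arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Throughout this paper $(M,g)$ is a closed connected Riemannian manifold of dimension $n\ge4$, $\Delta_g=-\Div_g\nabla$, and $q=2n/(n-2)$. We fix a function $F\in C^2(\R^p)$ which is positively homogeneous of degree $q$, and whose second derivatives are locally H\"older continuous with exponent $\min(1,q-2)$. With $f=\frac1q\nabla F$, we study the system
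\begin{equation}\label{Sys}
\Delta_g\U+A(x)\U=f(\U),\qquad \U:M\to\R^p,
\end{equation}
where the potential $A$ is a $C^1$ map into the symmetric $p\times p$ matrices. The {\it energy} of $\U$ is $\int_M|\U|^qdv_g$, where $|\cdot|$ is the Euclidean norm. The choice $F=\sum_i|u_i|^q$ gives
\begin{equation}\label{Model}
\Delta_gu_i+\sum_{j=1}^pA_{ij}(x)u_j=|u_i|^{q-2}u_i,\qquad i=1,\dots,p.
\end{equation}
This is the Euler--Lagrange system of the sharp Sobolev inequality for vector valued maps of Hebey \cite{Heb1}. The existence and compactness of extremal maps in \cite{Heb1} rest on a compactness lemma for (\ref{Model}) at the energy of a single bubble. Higher energies were reached in \cite{Heb2}, on conformally flat manifolds. We ask where a sequence of solutions can blow up when the energy bound, the manifold and the signs of the solutions are all arbitrary.

We write $S_g$ and $W_g$ for the scalar and Weyl curvatures, and
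$$A_g=A-c_nS_g\,\mathrm{Id},\qquad c_n=\frac{n-2}{4(n-1)}.$$
Repeated indices are summed, and our convention for the curvature is that $g_{ij}=\delta_{ij}-\frac13R_{ikjl}x^kx^l+O(|x|^3)$ in normal coordinates. If $e$ is an orthonormal frame at $x$, then $W_g(x,e)$ is the algebraic Weyl tensor on $\R^n$ formed by the components of $W_g(x)$ in $e$. A {\it bubble} is a solution $\B:\R^n\to\R^p$ of $\Delta\B=f(\B)$ with $\B\in L^q$ and $\nabla\B\in L^2$. A {\it blow-up point} of a sequence $(\U_\alpha)$ is a limit of points $x_\alpha$ such that $|\U_\alpha(x_\alpha)|\to\infty$. A map is {\it nonnegative} when all its components are.

\begin{thm}\label{Main}
Let $A_\alpha\to A$ in $C^1$. Let $\U_\alpha$ solve (\ref{Sys}) with potential $A_\alpha$, with energy at most $E$, and assume that $\|\U_\alpha\|_\infty\to\infty$. After extraction, $(\U_\alpha)$ converges weakly to a solution $\U^0$ of (\ref{Sys}) and has finitely many blow-up points. The conclusions below hold
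\begin{itemize}
\item at every blow-up point $x_0$, if $n\ge6$;
\item at one blow-up point $x_0$ at least, if $n=4,5$, $\U^0\equiv0$, and $\Delta_g+A$ has trivial kernel.
\end{itemize}

{\rm (i)} There are a positive semidefinite matrix $G$ of trace one, a linear form $\Theta$ on algebraic Weyl tensors with $|\Theta|\le C(n,F,E)$, a vector $\xi\in\R^p$ which is zero unless $n=6$, and an orthonormal frame $e_0$ at $x_0$, such that the function
$$\Phi(x,e)=\tr\big(A_g(x)G\big)+\Theta\big(W_g(x,e)\big)-2\langle\xi,\U^0(x)\rangle$$
on the orthonormal frame bundle satisfies
\begin{equation}\label{Law}
\Phi(x_0,e_0)=0\qquad\hbox{and}\qquad d\Phi(x_0,e_0)=0.
\end{equation}

{\rm (ii)} Let $\B_1,\dots,\B_J$ be the bubbles of largest scale which form at $x_0$, as defined in Lemma \ref{Structure}. If $n\ge5$, and $D=\sum_\beta\int_{\R^n}|\B_\beta|^2$, then
$$G=\frac1D\sum_\beta\int_{\R^n}\B_\beta\otimes\B_\beta,\qquad
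\Theta(W)=\frac1{3D}\sum_\beta\int_{\R^n}W_{ikjl}\,y^ky^l\langle\partial_i\B_\beta,\partial_j\B_\beta\rangle,$$
and $\xi=D^{-1}\sum_\beta\int_{\R^n}f(\B_\beta)$ when $n=6$. For nonnegative solutions of (\ref{Model}), $\Theta=0$ in every dimension $n\ge4$.
\end{thm}

No assumption is made on the number of bubbles, on the way they form clusters or towers, or on their nondegeneracy. The system need be neither coercive nor subject to a maximum principle.

We call (\ref{Sys}) {\it stable at energy $E$} if, whenever $A_\alpha\to A$ in $C^1$, every sequence of corresponding solutions with energy at most $E$ has a subsequence which converges in $C^2$. We call it {\it stable} if this holds for every $E$.

\begin{cor}\label{CorSys}
{\rm (i)} Assume that for every $x\in M$ there are $t\in\R$ and $X\in T_xM$ such that, as bilinear forms at $x$,
\begin{equation}\label{Pinch}
tA_g+\nabla_XA_g>C(n,F,E)\,|tW_g+\nabla_XW_g|\,\mathrm{Id}.
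\end{equation}
If $n\ge7$, then (\ref{Sys}) is stable at energy $E$. If $4\le n\le6$ and $\Delta_g+A$ has trivial kernel, then no sequence of nonzero solutions, with $A_\alpha\to A$ in $C^1$ and energy at most $E$, converges weakly to zero.

{\rm (ii)} Assume that for every $x\in M$ there are $t\in\R$ and $X\in T_xM$ such that the quadratic form $tA_g+\nabla_XA_g$ is positive on $[0,\infty)^p\setminus\{0\}$. If $n\ge7$, then (\ref{Model}) is stable in the class of nonnegative solutions. The same holds for $n=4,5$ if $\Delta_g+A$ has trivial kernel, $A_{ij}\le0$ for $i\ne j$, and the system does not split into two independent systems.
\end{cor}

The hypothesis of (ii) holds, for instance, when $A_g$ is definite. For a single equation we obtain a necessary and sufficient condition.

\begin{cor}\label{CorScal}
Let $n\ne6$, and let $h\in C^1(M)$ be such that $\Delta_g+h$ is coercive. The equation $\Delta_gu+hu=|u|^{q-2}u$ is stable in the class of positive solutions if and only if $0$ is a regular value of $h-c_nS_g$. If $n\ge7$ and $g$ is locally conformally flat, the same condition characterizes stability in the class of all solutions.
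\end{cor}

Thus on a round sphere of dimension $n\ge7$ the only unstable positive constant potential is $c_nS_g$. Our second theorem shows that the Weyl curvature changes this picture completely. In particular the right hand side of (\ref{Pinch}) cannot be removed, and its constant cannot be bounded independently of $E$, even when $p=1$.

\begin{thm}\label{Proj}
Let $M=\C P^m$ with the Fubini--Study metric, where $m\ge4$ is even. There are arbitrarily large numbers $\lambda$ for which one can find constants $\lambda_\alpha\to\lambda$ and solutions of $\Delta_gu_\alpha+\lambda_\alpha u_\alpha=|u_\alpha|^{q-2}u_\alpha$, of bounded energy, such that $\|u_\alpha\|_\infty\to\infty$.
\end{thm}

For positive solutions of one equation, Druet \cite{Dru} proved that blow-up with bounded energy forces $h-c_nS_g$ to vanish somewhere when $n\ne6$, and found the special role of dimension $6$. His proof uses the pointwise theory of Druet, Hebey and Robert \cite{DHR}. Robert and V\'etois \cite{RV} constructed blow-up at any point where $h-c_nS_g$ vanishes with its gradient. This is the ``only if'' part of Corollary \ref{CorScal}; the new part is that their condition is necessary for arbitrary sequences. Druet and Hebey studied (\ref{Model}) under a local low energy assumption in \cite{DH1}. In \cite{DH2} they treated nonnegative solutions for $F=|\U|^q$, where the rotational symmetry of $F$ gives algebraic information on $A_g(x_0)$ which we do not recover.

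For sign-changing solutions of arbitrary energy, the compactness theorems we know of require flatness. They are due to Devillanova and Solimini \cite{DS} in Euclidean domains, and to V\'etois \cite{Vet} and Premoselli and V\'etois \cite{PV} on locally conformally flat manifolds. The Weyl term was discovered by Premoselli and Robert \cite{PR}, who obtained the relation $\Phi=0$ for one equation when there is a single bubble. To our knowledge, both relations in (\ref{Law}) are new for several sign-changing bubbles on a general manifold. The energy bound cannot be omitted, by Chen, Wei and Yan \cite{CWY}, and neither can the assumption on the kernel when $n=4,5$, by Thizy and V\'etois \cite{TV}. We do not treat dimension $3$, and we do not claim that (\ref{Law}) is sufficient for blow-up in general.

The difficulty on a curved manifold is that the radial field in the Pohozaev identity is conformal only at its center. A second bubble at distance $d$ produces an error of order $d^2$, whereas the useful term has order $\mu^2$, where $\mu\ll d$ is the scale of the bubbles. We do not separate the bubbles. We correct the field near each of them, by a finite Whitney type construction which is uniform in their positions. The normalized stress tensor of the whole cluster then acts as a single quadrupole, whose coupling with the curvature is determined by algebra. That algebra is familiar from Dixon's theory of extended bodies \cite{Dix}.

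Theorem \ref{Main} is proved in Sections \ref{Sec1} and \ref{Sec2}, up to a lemma which is proved in Section \ref{Sec4}. The corollaries are derived in Section \ref{Sec3}, and Theorem \ref{Proj} is proved in Section \ref{Sec5}. We pass to subsequences without further notice.

\section{Proof of the first part of Theorem \ref{Main}}\label{Sec1}

All that we need from blow-up analysis is contained in the following lemma. It describes only the largest scale at each blow-up point.

\begin{lem}\label{Structure}
In the setting of Theorem \ref{Main}, the set $\mathcal S$ of blow-up points is finite and nonempty, and $\U_\alpha$ converges weakly to a $C^2$ solution $\U^0$. For each $x_0\in\mathcal S$ there are a geodesic ball $B$ centered at $x_0$, identified with a Euclidean ball by normal coordinates, sets $Z_\alpha\subset B$ of $N\le C(n,F)E$ points which all converge to $x_0$, positive numbers $\mu_\alpha\to0$, and a decomposition $\U_\alpha=\HH_\alpha+\V_\alpha$ in $B$, with the following properties. Put
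$$d_\alpha=d_g(\cdot,Z_\alpha),\qquad\nu_\alpha=\int_B|\V_\alpha|^2dv_g.$$

{\rm (a)} $\HH_\alpha$ solves the same system as $\U_\alpha$ in $B$, $\HH_\alpha\to\U^0$ in $C^1(\overline B)$, and $\V_\alpha=0$ on $\partial B$.

{\rm (b)} There holds
\begin{gather}
|\V_\alpha|+d_\alpha|\nabla\V_\alpha|\le C\min\Big\{d_\alpha^{-\frac{n-2}2},\ \mu_\alpha^{\frac{n-2}2}d_\alpha^{2-n}\Big\},\label{Decay}\\
\int_Bd_\alpha^2\big(|\nabla\V_\alpha|^2+|\V_\alpha|^q\big)dv_g\le C(n,F)\,\nu_\alpha.\label{Cacc}
\end{gather}

{\rm (c)} There are $z_{\alpha,1},\dots,z_{\alpha,J}\in Z_\alpha$, whose mutual distances divided by $\mu_\alpha$ tend to infinity, such that each point of $Z_\alpha$ is within $O(\mu_\alpha)$ of one of them. The maps $\mu_\alpha^{(n-2)/2}\V_\alpha(z_{\alpha,\beta}+\mu_\alpha y)$ converge, in $C^1_{loc}$ outside a finite set, to bubbles $\B_\beta$ which are not all zero.

{\rm (d)} If $n=4,5$, $\U^0\equiv0$ and $\Delta_g+A$ has trivial kernel, then there is $x_0\in\mathcal S$ for which, for every $r>0$,
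$$\|\HH_\alpha\|_{C^1(\overline B)}+\|\V_\alpha\|_{C^1(\overline B\setminus B_r)}=o(\sqrt{\nu_\alpha}),\qquad\hbox{where }B_r=\{|x|<r\}.$$
\end{lem}

We take the lemma for granted until Section \ref{Sec4}. Suppose that a sequence of functions on $B$ is bounded by $\mu_\alpha^{-n}k(d_\alpha/\mu_\alpha)$, where $k(|y|)$ is integrable on $\R^n$. Its integral over $\{d_\alpha<\varepsilon\mu_\alpha\}\cup\{d_\alpha>\mu_\alpha/\varepsilon\}$ is then uniformly small with $\varepsilon$, so the limit of its integral can be computed by rescaling around the points $z_{\alpha,\beta}$. We call this dominated convergence. With (\ref{Decay}) and (c) it gives
\begin{equation}\label{Charge}
\int_B|\V_\alpha|^{q-1}dv_g=O\big(\mu_\alpha^{\frac{n-2}2}\big),\qquad
\mu_\alpha^{-\frac{n-2}2}\int_Bf(\V_\alpha)dv_g\to\m:=\sum_\beta\int_{\R^n}f(\B_\beta).
\end{equation}
In the same way,
\begin{equation}\label{Nu}
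\nu_\alpha/\mu_\alpha^2\to D\in(0,\infty)\ \hbox{ if }n\ge5,\qquad
c\mu_\alpha^2\le\nu_\alpha\le C\mu_\alpha^2|\ln\mu_\alpha|\ \hbox{ if }n=4.
\end{equation}

\medskip We first write a Pohozaev identity for $\V_\alpha$. For $v,H\in\R^p$, let
$$\Psi(v,H)=\tfrac1q\big(F(v+H)-F(v)-F(H)\big)-\langle f(H),v\rangle.$$
Then $\Delta_g\V_\alpha+A_\alpha\V_\alpha=f(\V_\alpha)+\partial_v\Psi(\V_\alpha,\HH_\alpha)$. We define the stress tensor
$$(\tau_\alpha)_{ij}=\langle\partial_i\V_\alpha,\partial_j\V_\alpha\rangle-\Big(\tfrac12|\nabla\V_\alpha|^2-\tfrac1qF(\V_\alpha)\Big)g_{ij},$$
whose trace is $-\frac{n-2}2(|\nabla\V_\alpha|^2-F(\V_\alpha))$. Let $X$ be a smooth vector field with compact support in $B$, and let $\kappa\in C^\infty(\overline B)$. We identify vector fields with $1$-forms, and write $\sym\nabla X=\frac12\mathcal L_Xg$. Multiplying the equation by $\nabla_X\V_\alpha+\frac{n-2}2\kappa\V_\alpha$ and integrating by parts, we get
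\begin{equation}\label{Poho}
\begin{split}
\int_B\langle\tau_\alpha,\sym\nabla X-\kappa g\rangle dv_g
={}&\frac12\int_B\big[(\Div X-(n-2)\kappa)A_\alpha+\nabla_XA_\alpha\big](\V_\alpha,\V_\alpha)dv_g\\
&-\frac{n-2}4\int_B(\Delta_g\kappa)|\V_\alpha|^2dv_g-\I_\alpha(X,\kappa),
\end{split}
\end{equation}
where, with $\Psi$ and its derivatives evaluated at $(\V_\alpha,\HH_\alpha)$,
$$\I_\alpha(X,\kappa)=\int_B\Big(\Psi\Div X+\langle\partial_H\Psi,\nabla_X\HH_\alpha\rangle-\frac{n-2}2\kappa\langle\partial_v\Psi,\V_\alpha\rangle\Big)dv_g.$$

We have $\partial_H\Psi=f(v+H)-f(H)-Df(H)v$. For bounded $H$, this is $O(|v|^{q-1})$ if $n\ge6$, and $O(|v|^{q-1}+|v|^2)$ if $n=4,5$. In the latter case $\nu_\alpha=o(\mu_\alpha^{(n-2)/2})$ by (\ref{Nu}). Moreover $\Psi(v,0)=0$, and $\langle\partial_v\Psi,v\rangle=q\Psi-\langle\partial_H\Psi,H\rangle$ by homogeneity. Hence
\begin{equation}\label{IBound}
|\I_\alpha(X,\kappa)|\le C\big(\|X\|_{C^1}+\|\kappa\|_\infty\big)\|\HH_\alpha\|_{C^1}\mu_\alpha^{\frac{n-2}2}.
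\end{equation}
As $t\to\infty$, $t^{1-q}\partial_H\Psi(tv,H)\to f(v)$ and $t^{1-q}\Psi(tv,H)\to\langle f(v),H\rangle$, locally uniformly. Dominated convergence gives, for fixed $X$ and $\kappa$,
\begin{equation}\label{ILimit}
\mu_\alpha^{-\frac{n-2}2}\I_\alpha(X,\kappa)\to
\Big\langle\m,\Big(\Div X-\frac{n+2}2\kappa\Big)\U^0+\nabla_X\U^0\Big\rangle(x_0).
\end{equation}

The next lemma is the correction announced in the introduction. We say that a tensor is {\it flat} at a point if it vanishes there together with its first derivatives.

\begin{lem}\label{Whitney}
Let $h$ be a smooth symmetric $2$-tensor on $\overline B$ which is flat at $x_0$. There are smooth $1$-forms $Y_\alpha$, with supports shrinking to $x_0$, bounded in $C^3$ and tending to $0$ in $C^2$, such that $h_\alpha=h+\sym\nabla Y_\alpha$ is flat at every point of $Z_\alpha$. For every ball $B_r\subset B$ and all large $\alpha$,
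\begin{equation}\label{Flat}
|h_\alpha|\le C(n,N)\Big(\sup_{B_r}|\partial^2h|\Big)d_\alpha^2\quad\hbox{in }B_r.
\end{equation}
\end{lem}

\begin{proof}
Let $z_0=x_0$, and let $z_1,z_2,\dots$ be the other points of $Z_\alpha$, in any order. We treat them one at a time. Suppose that $h'$ is flat at $z_0,\dots,z_{a-1}$ and that $|\partial^2h'|\le K$ in $B_r$. Let $s$ be the Euclidean distance from $z_a$ to $\{z_0,\dots,z_{a-1}\}$. Then $s\le|z_a|\to0$, and by Taylor's formula $|h'(z_a)|\le CKs^2$ and $|\partial h'(z_a)|\le CKs$.

Let $P$ be the $1$-form with polynomial coefficients of degree at most two such that, at $z_a$,
$$P=0,\qquad\partial_iP_j=-h'_{ij},\qquad\partial_{jk}P_i=b_{ijk}+b_{ikj}-b_{jki},$$
where $b_{ijk}=-\partial_kh'_{ij}+\Gamma_{ij}^l\partial_kP_l$. Since $(\sym\nabla P)_{ij}=\frac12(\partial_iP_j+\partial_jP_i)-\Gamma^l_{ij}P_l$, the tensor $h'+\sym\nabla P$ is flat at $z_a$. Put $Y=\chi_0((x-z_a)/s)P$, where $\chi_0$ is a fixed cutoff function, equal to $1$ near $0$ and supported in $\{|x|<1/2\}$. Then $h'+\sym\nabla Y$ is flat at $z_0,\dots,z_a$. For large $\alpha$ we have $|\partial^kY|\le C(n)Ks^{3-k}$ for $0\le k\le3$, so the second derivatives of $h'+\sym\nabla Y$ are bounded by $C(n)K$ in $B_r$. After at most $N$ steps we obtain $Y_\alpha$, and (\ref{Flat}) follows from Taylor's formula.
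\end{proof}

From now on $x_0$ is any blow-up point if $n\ge6$, and it is the point given by Lemma \ref{Structure}(d) if $n=4,5$. By (\ref{Decay}) and (\ref{Nu}) in the first case, and by (d) in the second,
\begin{equation}\label{Conc}
\int_{B\setminus B_r}\big(|\V_\alpha|^2+|\tau_\alpha|\big)dv_g=o(\nu_\alpha)\quad\hbox{for every }r>0.
\end{equation}
Likewise $\|\HH_\alpha\|_{C^1}\mu_\alpha^{(n-2)/2}$ is $O(\nu_\alpha)$, and it is $o(\nu_\alpha)$ unless $n=6$. We set $\xi=\m/D$ if $n=6$, and $\xi=0$ otherwise. We also set
$$G=\lim\frac1{\nu_\alpha}\int_B\V_\alpha\otimes\V_\alpha\,dv_g,\qquad
\ell_\alpha(h)=\frac1{\nu_\alpha}\int_B\langle\tau_\alpha,h\rangle dv_g.$$
By (\ref{Poho}) and (\ref{IBound}),
\begin{equation}\label{Gauge}
|\ell_\alpha(\sym\nabla X)|\le C\|X\|_{C^1}.
\end{equation}
By (\ref{Poho}), (\ref{IBound}), (\ref{ILimit}) and (\ref{Conc}), for fixed $X$ and $\kappa$,
\begin{equation}\label{Limit}
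\begin{split}
\ell_\alpha(\sym\nabla X-\kappa g)\to{}&\tfrac12\tr\Big(\big[(\Div X-(n-2)\kappa)A+\nabla_XA\big]G\Big)-\tfrac{n-2}4\Delta_g\kappa\\
&-\big\langle\xi,\big(\Div X-\tfrac{n+2}2\kappa\big)\U^0+\nabla_X\U^0\big\rangle,
\end{split}
\end{equation}
where the right hand side is evaluated at $x_0$.

Let $h$ be flat at $x_0$. By (\ref{Gauge}) and Lemma \ref{Whitney},
\begin{equation}\label{Same}
\ell_\alpha(h)=\ell_\alpha(h_\alpha)+o(1).
\end{equation}
We combine this with (\ref{Cacc}), (\ref{Flat}) and (\ref{Conc}), and let $r\to0$. This gives the main estimate
$$\limsup_{\alpha\to\infty}|\ell_\alpha(h)|\le C(n,F,E)\,|\partial^2h(x_0)|.$$
Consequently there is a tensor $Q^{ijkl}$, symmetric in $(i,j)$ and in $(k,l)$, with $|Q|\le C(n,F,E)$, such that
\begin{equation}\label{Quadru}
\ell_\alpha(h)\to\tfrac12Q^{ijkl}\partial_{kl}h_{ij}(x_0)\quad\hbox{whenever $h$ is flat at }x_0.
\end{equation}

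\medskip We now determine the algebraic structure of $Q$. Let $\chi\in C_c^\infty(B)$ be equal to $1$ near $x_0$. We compare (\ref{Limit}) with (\ref{Quadru}), first for $X=\chi x^jx^kx^l\partial_i$ and $\kappa=0$, then for $X=0$ and $\kappa=x^kx^l$. This yields
\begin{equation}\label{Alg1}
Q^{ijkl}+Q^{ikjl}+Q^{iljk}=0,\qquad Q^{iikl}=-\tfrac{n-2}2\delta^{kl}.
\end{equation}
Write the first relation with $i,j,k,l$ in turn as the distinguished index. Adding the first two versions and subtracting the last two, we find $Q^{ijkl}=Q^{klij}$. Contracting the first relation in (\ref{Alg1}) then gives
\begin{equation}\label{Alg2}
Q^{ijkk}=-\tfrac{n-2}2\delta^{ij},\qquad Q^{ikkl}=\tfrac{n-2}4\delta^{il}.
\end{equation}
Define $\Theta(W)=\frac13W_{ikjl}Q^{ijkl}$. An algebraic curvature tensor $R$ with Weyl part $W$ and scalar curvature $S$ decomposes as
$$R_{ikjl}=W_{ikjl}+P_{ij}\delta_{kl}+P_{kl}\delta_{ij}-P_{il}\delta_{kj}-P_{kj}\delta_{il},\qquad\tr P=\frac S{2(n-1)}.$$
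By (\ref{Alg1}) and (\ref{Alg2}), it follows that
\begin{equation}\label{Alg3}
\tfrac13R_{ikjl}Q^{ijkl}=\Theta(W)-c_nS.
\end{equation}

Let $e_0$ be the coordinate frame at $x_0$. Take $X=\chi x^i\partial_i$ and $\kappa=1$. Then
$$(\sym\nabla X-g)_{ij}=-\tfrac13R_{ikjl}(x_0)x^kx^l+O(|x|^3).$$
Hence (\ref{Limit}) and (\ref{Quadru}) give
$$-\tfrac13R_{ikjl}(x_0)Q^{ijkl}=\tr\big(A(x_0)G\big)-\tfrac{n-2}2\langle\xi,\U^0(x_0)\rangle.$$
By (\ref{Alg3}), and since $\xi=0$ unless $n=6$, this says that $\Phi(x_0,e_0)=0$.

Finally take $\kappa=0$, and let $X$ have a prescribed value and a prescribed skew-symmetric covariant derivative at $x_0$. By choosing the second derivatives of $X$ as in the proof of Lemma \ref{Whitney}, we can arrange that $h=\sym\nabla X$ is flat at $x_0$. The Lie derivative of the curvature is its linearization in the direction $\mathcal L_Xg=2h$. Thus, at $x_0$,
$$(\mathcal L_XR)_{ikjl}=\partial_{kj}h_{il}+\partial_{il}h_{kj}-\partial_{ij}h_{kl}-\partial_{kl}h_{ij}.$$
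We contract with $Q^{ijkl}$. By the symmetries of $Q$, the four terms contribute $-\frac12$, $-\frac12$, $-1$ and $-1$ times $Q^{ijkl}\partial_{kl}h_{ij}$. Hence (\ref{Limit}) and (\ref{Quadru}) give
$$-\tfrac16(\mathcal L_XR)_{ikjl}Q^{ijkl}=\tfrac12\tr\big((\nabla_XA)G\big)-\langle\xi,\nabla_X\U^0\rangle.$$
The flow of $X$ moves $e_0$ along a curve of frames whose initial velocity is an arbitrary tangent vector to the orthonormal frame bundle. The derivative of the components of the curvature along this curve is $(\mathcal L_XR)_{ikjl}$. By (\ref{Alg3}), the last identity is $d\Phi(x_0,e_0)=0$. This proves part (i).

\section{Proof of the second part of Theorem \ref{Main}}\label{Sec2}

We keep the notation of Section \ref{Sec1}. Let $W$ be an algebraic Weyl tensor, and put $h_{ij}=W_{ikjl}x^kx^l$. This tensor has zero trace and zero divergence for the Euclidean metric. By (\ref{Same}) and (\ref{Quadru}), $\ell_\alpha(h_\alpha)\to3\Theta(W)$. Writing $\sym\partial$ for the Euclidean symmetrized gradient, we have
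\begin{equation}\label{Split}
h_\alpha=h+\sym\partial Y_\alpha-\Gamma Y_\alpha,\qquad\Gamma Y_\alpha\to0\ \hbox{ in }C^2.
\end{equation}

Assume first that $n\ge5$. The formula for $G$ follows by dominated convergence, and the formula for $\xi$ is its definition. Since $h_\alpha$ is flat at $z_{\alpha,\beta}$, we may subtract from each of the three terms in (\ref{Split}) its Taylor polynomial of order one at this point. Since $Y_\alpha$ is bounded in $C^3$, Ascoli's theorem then gives
$$\mu_\alpha^{-2}h_\alpha(z_{\alpha,\beta}+\mu_\alpha y)\to h(y)+\sym\partial\overline Y_\beta(y)$$
locally uniformly, where $\overline Y_\beta$ is of class $C^2$ and $|\overline Y_\beta|+|y||\partial\overline Y_\beta|\le C|y|^3$. By (\ref{Decay}) and (\ref{Flat}), dominated convergence applies to $\mu_\alpha^{-2}\langle\tau_\alpha,h_\alpha\rangle$, with $k(t)=C\min(t^{2-n},t^{4-2n})$. Therefore
$$3\Theta(W)=\frac1D\sum_\beta\int_{\R^n}\big\langle\tau(\B_\beta),h+\sym\partial\overline Y_\beta\big\rangle,$$
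where $\tau(\B_\beta)$ is the Euclidean stress tensor of $\B_\beta$. This tensor has zero divergence and is $O(|y|^{2-2n})$ at infinity. The integral of the term involving $\overline Y_\beta$ over a ball of radius $R$ is thus a boundary term of size $O(R^{4-n})$, and it disappears in the limit. Since $h$ has zero trace, we obtain the formula for $\Theta$.

For nonnegative solutions of (\ref{Model}), each component $v$ of $\B_\beta$ is a nonnegative solution of $\Delta v=v^{q-1}$. By Caffarelli, Gidas and Spruck \cite{CGS}, $v$ is radial about some point $a$. The skew symmetries of $W$ give
$$\int_{\R^n}W_{ikjl}y^ky^l\partial_iv\partial_jv=W_{ikjl}a^ka^l\int_{\R^n}\partial_iv\partial_jv=\frac1nW_{ikil}a^ka^l\int_{\R^n}|\nabla v|^2=0.$$
Hence $\Theta=0$.

\medskip It remains to prove that $\Theta=0$ for nonnegative solutions of (\ref{Model}) when $n=4$. The sum $u$ of the components of $\U_\alpha$ satisfies $\Delta_gu+Cu\ge cu^3$. Let $z=z_{\alpha,\beta}$, where $\B_\beta\ne0$. The integral of $u^3$ over the ball of radius $\mu_\alpha$ around $z$ is at least $c\mu_\alpha$. By Green's representation formula, $u\ge c\mu_\alpha d_g(z,\cdot)^{-2}$ outside this ball. Since $\|\HH_\alpha\|_\infty=o(\sqrt{\nu_\alpha})$, it follows that
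\begin{equation}\label{Log}
\nu_\alpha\ge c\mu_\alpha^2|\ln\mu_\alpha|.
\end{equation}
Let
$$T_\alpha^{ij}=\sqrt{\det g}\,\tau_\alpha^{ij}-\tfrac16(\partial_{ij}-\delta_{ij}\partial_{kk})|\V_\alpha|^2.$$
The operator $h\mapsto\partial_{ij}h_{ij}-\partial_{kk}h_{ii}$ annihilates the first two terms in (\ref{Split}), and $|\V_\alpha|^2$ is flat on $\partial B$. Two integrations by parts and (\ref{Flat}) give
\begin{equation}\label{Improved}
|\ell_\alpha(h_\alpha)|\le\frac C{\nu_\alpha}\int_Bd_\alpha^2|T_\alpha|dx+o(1).
\end{equation}
We have $\Delta_g\V_\alpha=C_\alpha\V_\alpha$, where $C_\alpha=\int_0^1Df(\HH_\alpha+t\V_\alpha)dt-A_\alpha$ satisfies $|C_\alpha|+d_\alpha|\nabla C_\alpha|\le Cd_\alpha^{-2}$. By Schauder's estimates, (\ref{Decay}) also holds for $d_\alpha^2|\nabla^2\V_\alpha|$. Hence
\begin{equation}\label{TBound}
d_\alpha^2|T_\alpha|\le C\min\{d_\alpha^{-2},\mu_\alpha^2d_\alpha^{-4}\}.
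\end{equation}

Given $L>1$, call $x$ a neck point if $d_\alpha(x)\ge\mu_\alpha$ and if the interval $[d_\alpha(x)/L,Ld_\alpha(x)]$ contains neither $\mu_\alpha$, nor the radius of $B$, nor the distance between two points of $Z_\alpha$. By (\ref{TBound}), the other points contribute at most $C(L)\mu_\alpha^2$ to the integral in (\ref{Improved}). We claim that for every $\varepsilon>0$ there is $L$ such that $d_\alpha^2|T_\alpha|\le\varepsilon\mu_\alpha^2d_\alpha^{-4}$ at all neck points, for large $\alpha$.

If not, we find neck points $x_\alpha$, with $L\to\infty$, which violate this inequality. Let $r=d_\alpha(x_\alpha)$, and let $z$ be the point of $Z_\alpha$ nearest to $x_\alpha$. The maps $r^2\mu_\alpha^{-1}\V_\alpha(z+ry)$ converge in $C^2_{loc}(\R^4\setminus\{0\})$ to a harmonic map bounded by $C|y|^{-2}$. This map is $b|y|^{-2}$ for some $b\in\R^p$. For it, both terms in the rescaled $T_\alpha^{ij}$ converge to
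$$4|b|^2|y|^{-6}\Big(\frac{y^iy^j}{|y|^2}-\frac12\delta^{ij}\Big).$$
They cancel, which is a contradiction, and the claim is proved. The integral in (\ref{Improved}) is therefore $o(\mu_\alpha^2|\ln\mu_\alpha|)$. By (\ref{Log}), $\Theta(W)=0$. This proves part (ii).

\section{Applications of Theorem \ref{Main}}\label{Sec3}

By elliptic theory, a sequence of solutions which is bounded in $L^\infty$ is precompact in $C^2$. So we have to exclude blow-up. We evaluate $d\Phi$ on the horizontal lift of $X\in T_{x_0}M$, and add $t\Phi$. If $n\ne6$, or if $\U^0\equiv0$, then (\ref{Law}) gives
\begin{equation}\label{Comb}
\tr\big((tA_g+\nabla_XA_g)G\big)+\Theta\big(tW_g+\nabla_XW_g\big)=0\quad\hbox{at }x_0
\end{equation}
for all $t$ and $X$. Since $G\ge0$ and $\tr G=1$, this is incompatible with (\ref{Pinch}). To complete the proof of Corollary \ref{CorSys}(i), suppose that the kernel is trivial and that a sequence of solutions, bounded in $L^\infty$, converges weakly to zero. It converges uniformly, and $\|\U_\alpha\|_\infty\le C\|\U_\alpha\|_\infty^{q-1}$. Hence $\U_\alpha\equiv0$ for large $\alpha$.

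For nonnegative solutions of (\ref{Model}) we have $\Theta=0$. Moreover $G$ is a limit of convex combinations of matrices $\zeta\otimes\zeta$, with $\zeta\in[0,\infty)^p$ and $|\zeta|=1$. This follows from Theorem \ref{Main}(ii) if $n\ge5$, and from Lemma \ref{Structure}(d) if $n=4$. Thus (\ref{Comb}) contradicts the hypothesis of Corollary \ref{CorSys}(ii), provided we check that blow-up implies $\U^0\equiv0$ when $n=4,5$.

Let $x_0$ be any blow-up point, and let $X=\chi x^i\partial_i$. We apply Lemma \ref{Whitney} to $h=\sym\nabla X-g$, and then (\ref{Poho}) to $X+Y_\alpha$ with $\kappa=1$. By (\ref{Cacc}) and (\ref{Nu}),
$$\I_\alpha(X+Y_\alpha,1)=O(\nu_\alpha)=o\big(\mu_\alpha^{\frac{n-2}2}\big).$$
By (\ref{IBound}) and (\ref{ILimit}), $\langle\m,\U^0(x_0)\rangle=0$. The vector $\m$ is nonnegative and nonzero, so some component of $\U^0$ vanishes at $x_0$. Since $A_{ij}\le0$ for $i\ne j$, the strong maximum principle shows that each component of $\U^0$ is either positive or identically zero. The equation of a zero component $u_i^0$ forces $A_{ij}\equiv0$ whenever $u_j^0>0$. As the system does not split, $\U^0\equiv0$. This proves Corollary \ref{CorSys}(ii).

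When $p=1$, the hypothesis of Corollary \ref{CorSys}(ii) means that $0$ is a regular value of $h-c_nS_g$. So does (\ref{Pinch}) when $W_g\equiv0$. This gives the ``if'' parts of Corollary \ref{CorScal}. The converse is the following theorem of Robert and V\'etois \cite{RV}. If $n\ge4$, $\Delta_g+h$ is coercive, and $h-c_nS_g$ vanishes with its gradient at some point, then there are potentials $h_\alpha\to h$ in $C^1$ with positive solutions of bounded energy which blow up.

For positive solutions of one equation in dimension $6$, we have $f(\B_\beta)=\B_\beta^2$, and so $\xi=1$. Theorem \ref{Main} then says that $h-\frac15S_g-2u^0$ vanishes with its gradient at every blow-up point.

\section{Proof of Lemma \ref{Structure}}\label{Sec4}

The proof has five steps, which use classical tools. The first is a selection of points in the manner of Schoen.

\begin{Step}\label{Select}
Let $w\ge0$, $w\not\equiv0$, be a Lipschitz function on $M$ such that $\Delta_gw\le C_0w^{q-1}+C_1w$ weakly and $\int_Mw^qdv_g\le E$. Put $\phi=w^{2/(n-2)}$. There is a nonempty set $Z$ of at most $C(M,g,C_0,C_1,E)$ points such that $d_g(\cdot,Z)\phi\le4$ in $M$. For $z\in Z$ and $\rho_z=1/\phi(z)$, we have $\phi\le2/\rho_z$ in the ball $B(z,2\rho_z)$. There is $\rho_0=\rho_0(M,g,C_1)>0$ such that at most $C(n,C_0)E$ points of $Z$ have $\rho_z\le\rho_0$.
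\end{Step}

\begin{proof}[Proof of Step \ref{Select}]
We start with a maximum point of $\phi$. Let $d$ be the distance to the points already chosen. If $\max d\phi>4$, we add a point $z$ where this maximum is attained. Then $d(z)>4\rho_z$. In $B(z,2\rho_z)$ we have $d\ge d(z)/2$, and hence $\phi\le2/\rho_z$. It follows that $d_g(z,\cdot)\phi\le4$ in this ball, so no later point is chosen there. The balls $B(z,\rho_z)$ are therefore disjoint. If $\rho_z\le\rho_0$, the mean value inequality for subsolutions, applied after rescaling, gives $\int_{B(z,\rho_z)}w^qdv_g\ge c(n,C_0)$. The number of the other points is bounded in terms of the volume. So the process stops.
\end{proof}

By Kato's inequality, Step \ref{Select} applies to $|\U_\alpha|$ with $C_0=C(F)$. We may assume that the number of points is constant, that the points converge, and that each $\rho_z$ either tends to zero or stays away from zero. The blow-up points are the limits of the points of the first kind, and no point of the second kind converges to one of them. Thus $\mathcal S$ is finite and nonempty. For $x_0\in\mathcal S$, we let $Z_\alpha$ be the set of points which converge to $x_0$.

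By the equation, $\U_\alpha$ is bounded in $H^1$. Its weak limit $\U^0$ solves (\ref{Sys}), and is of class $C^2$ by the Brezis--Kato argument. The convergence holds in $W^{2,s}_{loc}(M\setminus\mathcal S)$, where we fix $s>n$. Below, the balls $B$ around the blow-up points are disjoint, and are chosen small independently of $\alpha$.

\begin{Step}\label{Decomp}
Assertion (a) and estimate (\ref{Cacc}) hold.
\end{Step}

\begin{proof}[Proof of Step \ref{Decomp}]
If $B$ is small, the Dirichlet problem for $\Delta_g+A-Df(\U^0)$ in $B$ is uniquely solvable. The implicit function theorem in $W^{2,s}(B)$ gives solutions $\HH_\alpha\to\U^0$ with $\HH_\alpha=\U_\alpha$ on $\partial B$. This is (a). For small $B$ and large $\alpha$, the map $\V_\alpha=\U_\alpha-\HH_\alpha$ satisfies
\begin{equation}\label{Weak}
d_\alpha^{\frac{n-2}2}|\V_\alpha|\le C(n),\qquad
|\Delta_g\V_\alpha|\le C(F)|\V_\alpha|^{q-1}+C_2|\V_\alpha|\le C(n,F)d_\alpha^{-2}|\V_\alpha|,
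\end{equation}
where $C_2$ does not depend on $B$. We multiply $\Delta_g\V_\alpha$ by $d_\alpha^2\V_\alpha$ and integrate, to get
$$\int_Bd_\alpha^2|\nabla\V_\alpha|^2dv_g\le C(n,F)\nu_\alpha+2\int_Bd_\alpha|\V_\alpha||\nabla\V_\alpha|dv_g.$$
Together with (\ref{Weak}), this proves (\ref{Cacc}).
\end{proof}

\begin{Step}\label{Point}
There are numbers $\mu_\alpha\to0$ for which (\ref{Decay}) holds.
\end{Step}

\begin{proof}[Proof of Step \ref{Point}]
We use a barrier and then Green's formula, as in \cite{DHR}. Let $w=|\V_\alpha|$ and $\gamma=n-\frac52$. Since $n\ge4$, we have $\frac{n-2}2<\gamma<n-2$ and $\gamma(q-1)>n$. If $B$ is small, the function $b=\sum_{z\in Z_\alpha}d_g(z,\cdot)^{-\gamma}$ satisfies $\Delta_gb\ge2c\,d_\alpha^{-2}b$ in $B\setminus Z_\alpha$, with $c=c(n,N)>0$. By (\ref{Weak}), if $B$ and $\eta>0$ are small, then $\Delta_gw\le c\,d_\alpha^{-2}w$ wherever $d_\alpha^{(n-2)/2}w\le\eta$. If the latter inequality holds throughout $\{d_\alpha\ge t\}$, the maximum principle gives
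\begin{equation}\label{Barrier}
w\le\eta\,t^{\gamma-\frac{n-2}2}b\quad\hbox{in }\{d_\alpha\ge t\}.
\end{equation}
This cannot be true for all $t>0$, because $w\not\equiv0$. We can therefore define
\begin{equation}\label{Scale}
\mu_\alpha=\max\big\{d_\alpha(x):\ x\in\overline B,\ d_\alpha(x)^{\frac{n-2}2}w(x)\ge\eta\big\}>0.
\end{equation}
Then (\ref{Barrier}) holds with $t=\mu_\alpha$. Also $\mu_\alpha\to0$, since $w\to0$ uniformly away from $x_0$.

By (\ref{Weak}) and (\ref{Barrier}),
$$w(y)^{q-1}\le C\mu_\alpha^{-\frac{n+2}2}\sum_{z\in Z_\alpha}k\Big(\frac{|y-z|}{\mu_\alpha}\Big),\qquad k(t)=\min\big\{t^{-\frac{n+2}2},t^{-\gamma(q-1)}\big\}.$$
The Dirichlet Green function of $\Delta_g-C_2$ in the small ball $B$ is nonnegative and bounded by $C|x-y|^{2-n}$. Hence $w(x)\le C\int_B|x-y|^{2-n}w(y)^{q-1}dy$. The function $k(|y|)$ is radial and integrable, so its Newtonian potential is at most $C|y|^{2-n}$ by Newton's theorem. Thus $w\le C\mu_\alpha^{(n-2)/2}d_\alpha^{2-n}$. The bound for the gradient follows from (\ref{Weak}) and the scaled interior and boundary estimates for $\Delta_g$.
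\end{proof}

\begin{Step}\label{Bubbles}
Assertion (c) holds.
\end{Step}

\begin{proof}[Proof of Step \ref{Bubbles}]
We may assume that the distance between any two points of $Z_\alpha$, divided by $\mu_\alpha$, has a limit in $[0,\infty]$. Call two points equivalent if this limit is finite, and choose one point $z_{\alpha,\beta}$ in each class. The rescalings of $\HH_\alpha$ tend to zero. The rescalings of $\U_\alpha$ are bounded in $L^q$, with gradients bounded in $L^2$, and converge weakly to a solution $\B_\beta$ of $\Delta\B=f(\B)$ in all of $\R^n$. This solution is of class $C^2$. By (\ref{Weak}), the convergence is in $C^1_{loc}$ away from the limits of the rescaled points of $Z_\alpha$. At a point which realizes (\ref{Scale}), the rescaled distance to $Z_\alpha$ is $1$ and the rescaled map has norm at least $\eta$. So one of the $\B_\beta$ is nonzero.
\end{proof}

Relations (\ref{Charge}) and (\ref{Nu}) depend only on (b) and (c), and are now available.

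\begin{Step}\label{Low}
Assertion (d) holds.
\end{Step}

\begin{proof}[Proof of Step \ref{Low}]
Let $\sigma_\alpha=\int_M|\U_\alpha|dv_g$, which tends to zero. Away from $\mathcal S$ we have $|\Delta_g\U_\alpha|\le C|\U_\alpha|$, so that $\U_\alpha=O(\sigma_\alpha)$ in $W^{2,s}_{loc}(M\setminus\mathcal S)$. The solution given by the implicit function theorem in Step \ref{Decomp} is a Lipschitz function of its boundary values, and it vanishes with them because $\U^0\equiv0$. Hence, at every blow-up point, the left hand side in (d) is $O(\sigma_\alpha)$.

We estimate $\sigma_\alpha$ by the duality argument of \cite{Heb1}. Let $\varphi_\alpha$ solve $(\Delta_g+A_\alpha)\varphi_\alpha=\U_\alpha/|\U_\alpha|$, the right hand side being $0$ where $\U_\alpha=0$. Since the kernel of $\Delta_g+A$ is trivial, $\varphi_\alpha$ is bounded in $C^1$. Moreover $\sigma_\alpha=\int_M\langle f(\U_\alpha),\varphi_\alpha\rangle dv_g$. The complement of the balls contributes $O(\sigma_\alpha^{q-1})$ to this integral. In each ball,
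$$\int_B|f(\U_\alpha)-f(\V_\alpha)|dv_g\le C\sigma_\alpha\int_B|\V_\alpha|^{q-2}dv_g+C\sigma_\alpha^{q-1}=o(\sigma_\alpha).$$
Indicating the blow-up point by an index $x$, we obtain from (\ref{Decay}) and (\ref{Charge}) that
$$\sigma_\alpha\le C\sum_{x\in\mathcal S}\mu_{\alpha,x}^{\frac{n-2}2}\big(|\m_x|+o(1)\big).$$
The term of index $x$ is $o(\sqrt{\nu_{\alpha,x}})$. This follows from (\ref{Nu}) if $n=5$, or if $n=4$ and $\m_x=0$. If $n=4$ and $\m_x\ne0$, then $\int f(\B_\beta)\ne0$ for some $\beta$. By Green's formula, $|y|^2\B_\beta(y)$ has a nonzero limit at infinity. Thus $\B_\beta\notin L^2(\R^4)$, and $\nu_{\alpha,x}/\mu_{\alpha,x}^2\to\infty$ by Fatou's lemma. Assertion (d) now holds at the point where $\nu_{\alpha,x}$ is largest.
\end{proof}

Lemma \ref{Structure} is proved, and with it Theorem \ref{Main}.

\section{Proof of Theorem \ref{Proj}}\label{Sec5}

We minimize in a symmetry class of the kind used by Clapp \cite{Cla}, and force concentration by penalizing the $L^2$ norm. Let $n=2m$, fix $x_0\in\C P^m$, and put $r=d_g(x_0,\cdot)$. The group $U(m)$ acts by isometries which fix $x_0$. We write $T_{x_0}M=\C^{m/2}\times\C^{m/2}$, let $U(m/2)$ act diagonally, and set
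$$\rho_t(z,w)=(z\cos t-w\sin t,\ z\sin t+w\cos t).$$
Since $m/2\ge2$, the only fixed point of $U(m/2)$ in $M$ is $x_0$. The orbit of any point $x$ is connected and has diameter at least $c\,r(x)$.

Given an integer $l\ge1$, call a function on $M$ or on $T_{x_0}M=\R^n$ {\it admissible} if it is invariant under $U(m/2)$ and changes sign under $\rho_{\pi/(2l)}$. An example is the real part of $(|z|^2-|w|^2+2i\,\mathrm{Re}\langle z,w\rangle)^l$, multiplied by a radial cutoff function. By symmetric criticality, a critical point in the admissible class of the functionals below is a critical point among all functions.

Let $\Sigma$ be the infimum of $\|\nabla V\|_2^2$ over admissible functions on $\R^n$ with $\|V\|_q=1$. It is attained. Indeed, dilate a minimizing sequence so that half of the mass of $|V|^q$ lies in the unit ball. By symmetry, mass can concentrate only at $0$ or at infinity. By the concentration-compactness principle \cite{Lio} and the strict concavity of $t^{2/q}$, either one of these two points or the weak limit carries all the mass. The normalization leaves only the weak limit. A minimizer $V$ is a multiple of a bubble, so that $|V|+|y||\nabla V|=O(|y|^{2-n})$ at infinity by the Kelvin transform. On $M$, admissible sequences can concentrate only at $x_0$. Hence
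\begin{equation}\label{Almost}
\|\nabla u_i\|_2^2\ge\Sigma\|u_i\|_q^2+o(1)\quad\hbox{if $u_i$ is admissible and $u_i\rightharpoonup0$ in }H^1(M).
\end{equation}

Fix $\Lambda\ge1$. For $K>0$ let
$$J_K(u)=\|\nabla u\|_2^2+\Lambda\|u\|_2^2+K\|u\|_2^4,$$
and let $j_K$ be the infimum of $J_K$ over admissible functions on $M$ with $\|u\|_q=1$.

\begin{Step}\label{Test}
If $l$ is large enough, depending on $\Lambda$, then $j_K<\Sigma$ for every $K$.
\end{Step}

\begin{proof}[Proof of Step \ref{Test}]
We normalize the holomorphic sectional curvature to be $4$. An admissible function is constant along the Hopf circles. In polar coordinates $(r,\theta)$ we therefore have
$$|\nabla u|_g^2=(\partial_ru)^2+\frac{|\nabla_\theta u|^2}{\sin^2r},\qquad dv_g=\sin^{n-1}r\cos r\,dr\,d\theta.$$
Let $\psi=\sin r\,(\cos r)^{1/(n-1)}$. The metric $\overline g=dr^2+\psi^2d\theta^2$ is smooth near $x_0$ and has the same volume form as $g$. Moreover,
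$$|\nabla u|_g^2=|\nabla u|_{\overline g}^2-\Big(\frac1{n-1}+O(r^2)\Big)|\nabla_\theta u|^2.$$
After a radial change of variable, $\overline g=\varphi^{4/(n-2)}|dy|^2$, with $\varphi$ radial and $\varphi(0)=1$. Let $u_\mu=\chi\varphi^{-1}\mu^{-(n-2)/2}V(y/\mu)$, where $\chi$ is a radial cutoff function. Then $\|u_\mu\|_q=1+O(\mu^n)$. By conformal invariance,
$$\int_M\big(|\nabla u_\mu|_{\overline g}^2+c_nS_{\overline g}u_\mu^2\big)dv_g=\Sigma+O(\mu^{n-2}).$$
As $\mu\to0$, it follows that
$$J_K\Big(\frac{u_\mu}{\|u_\mu\|_q}\Big)=\Sigma+\mu^2\int_{\R^n}\Big(\big(\Lambda-c_nS_{\overline g}(x_0)\big)V^2-\frac{|\nabla_\theta V|^2}{n-1}\Big)dy+o(\mu^2).$$
Wirtinger's inequality along the circles $t\mapsto\rho_t(y)$ gives $\int|\nabla_\theta V|^2\ge4l^2\int V^2$. So the coefficient of $\mu^2$ is negative for large $l$.
\end{proof}

We fix such an integer $l$.

\begin{Step}\label{Min}
If $K$ is large, then $j_K$ is attained.
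\end{Step}

\begin{proof}[Proof of Step \ref{Min}]
Let $u_K$ be the weak limit of a minimizing sequence, and put $t=\|u_K\|_q^q\le1$. By the Brezis--Lieb lemma and (\ref{Almost}),
\begin{equation}\label{BL}
J_K(u_K)+\Sigma(1-t)^{2/q}\le j_K<\Sigma.
\end{equation}
Thus $t>0$, and $c\,t^{2/q}\le J_K(u_K)\le\Sigma t$ by the Sobolev inequality. So $t$ is bounded away from zero independently of $K$. As $K\to\infty$, $u_K$ is bounded in $H^1$ and tends to zero in $L^2$. By (\ref{Almost}) and (\ref{BL}), $t^{2/q}+(1-t)^{2/q}\le1+o(1)$, and hence $t\to1$. Finally, $j_K\le J_K(t^{-1/q}u_K)\le t^{-4/q}J_K(u_K)$. Inserting this in (\ref{BL}), we get
$$\Sigma(1-t)^{2/q}\le j_K(1-t^{4/q})\le2\Sigma(1-t).$$
Since $2/q<1$, it follows that $t=1$ for large $K$, and $u_K$ is a minimizer.
\end{proof}

The minimizer solves $\Delta_gu_K+\lambda_Ku_K=\theta_K|u_K|^{q-2}u_K$, where
$$\lambda_K=\Lambda+2K\|u_K\|_2^2\ge\Lambda,\qquad\theta_K=j_K+K\|u_K\|_2^4\in[c,2\Sigma].$$
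So $v_K=\theta_K^{1/(q-2)}u_K$ solves the equation of Theorem \ref{Proj}. Its energy is bounded and bounded away from zero, while $\|v_K\|_2\to0$. Hence $\|v_K\|_\infty\to\infty$. Since $\Lambda$ is arbitrary, the theorem follows from our last step.

\begin{Step}\label{Mult}
The numbers $\lambda_K$ are bounded as $K\to\infty$.
\end{Step}

\begin{proof}[Proof of Step \ref{Mult}]
We have $\Delta_g|v_K|\le|v_K|^{q-1}$. Step \ref{Select} gives a set $Z$, of bounded cardinality, such that $d_g(\cdot,Z)^2|v_K|^{q-2}\le16$. The orbit of a point $x$ is connected and has diameter at least $c\,r(x)$, so it contains a point at distance at least $c'r(x)$ from $Z$. By invariance, $r^2|v_K|^{q-2}\le C$ in $M$. Multiplying the equation by $r^2v_K$, we get as in Step \ref{Decomp} that
\begin{equation}\label{Cacc2}
\int_Mr^2\big(|\nabla v_K|^2+\lambda_Kv_K^2+|v_K|^q\big)dv_g\le C\int_Mv_K^2dv_g.
\end{equation}
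Let $X=\chi\,r\partial_r$ and $h=\sym\nabla X-g$, so that $|h|\le Cr^2$ in $M$. Let $\tau_K$ be the stress tensor of $v_K$. Identity (\ref{Poho}), written on $M$ with $\kappa=1$ and $\HH_\alpha=0$, reads
$$\lambda_K\int_M\Big(1+\frac12\tr h\Big)v_K^2dv_g=\int_M\langle\tau_K,h\rangle dv_g.$$
By (\ref{Cacc2}), $\lambda_K\le C$.
\end{proof}

\end{document}
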